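\documentclass{amsart}
\usepackage{amssymb}
\usepackage[all]{xy}
\newcommand\Q{{\mathbb Q}}
\newcommand\C{{\mathbb C}}
\newcommand\Z{{\mathbb Z}}
\renewcommand\O{{\mathcal O}}
\newcommand\LL{{\mathcal L}}
\newcommand\W{{\mathcal W}}
\newcommand\m{{\mathfrak m}}
\newcommand\gr{\operatorname{gr}}
\newcommand\Pic{\operatorname{Pic}}
\newcommand\low[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\begin{document}
\title{Universal abelian covers of elliptic singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
The universal abelian cover of a quotient-cusp, and more generally of a
splice quotient, is a complete intersection. We prove the same for a family
of elliptic surface singularities that are not splice quotients. Under a
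condition on the fundamental cycle, satisfied by all Kodaira graphs, we show
that these and the splice quotients are the only elliptic singularities with
this property. In particular, the conjecture of Neumann and Wahl on universal
abelian covers already fails in geometric genus one.
\end{abstract}
\maketitle

\section{Introduction}

The purpose of this paper is to find out how far the following conjecture
remains true beyond the rational and minimally elliptic singularities.
Throughout, $(X,o)$ is a normal complex surface singularity whose link is a
rational homology sphere, $(\tilde X,o)$ is its universal abelian cover, and
$\Gamma$ is the graph of its minimal good resolution $Y\to X$.

\begin{conjecture}[Neumann--Wahl \cite{NW03}]\label{conj}
If $X$ is $\Q$-Gorenstein, then $\tilde X$ is a complete intersection, and its
embedding dimension does not exceed the number of ends of $\Gamma$.
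\end{conjecture}

The main theorem of \cite{NW03} proves this for quotient-cusps. It was later
absorbed into the theory of \emph{splice quotients} \cite{NW05}. Recall that an
\emph{end-curve function} for an end of $\Gamma$ is a function whose zero set
has as proper transform one smooth curve, transverse to the exceptional curve
of that end and disjoint from the others.

\begin{theorem}[\cite{NW05,NW10,Ok}]\label{th:known}
$X$ is a splice quotient if and only if every end has an end-curve function.
Splice quotients satisfy Conjecture \ref{conj}. Rational and minimally
elliptic singularities are splice quotients.
\end{theorem}

In general the conjecture is false. Luengo-Velasco, Melle-Hern\'andez and
N\'emethi \cite{LMN} found counterexamples using superisolated singularities,
and Stevens \cite{St} computed explicit covers that are not complete
intersections. As remarked in \cite[4.3]{LMN}, knowing that $X$ is not a splice
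quotient does not decide whether $\tilde X$ is a complete intersection.

The next class to consider is that of \emph{elliptic} singularities, those
whose fundamental cycle $Z$ has $\chi(\O_Z)=0$. Their geometric genus can be
arbitrarily large. Nagy and N\'emethi \cite{NN} characterized the splice
quotients among them. We shall find further complete intersection covers, and
they come from graphs that end like the graph of a quotient-cusp.

The statement requires some terminology. We write $E_j$ for the exceptional
curves, $K$ for the canonical class, and $\eta_j$ for the coefficient of $E_j$
in a cycle $\eta$. An integral cycle $C>0$ will be called a \emph{Gorenstein
cycle} if $(K+C)\cdot E_j=0$ for all $j$ in its support $B$. (On a minimal
resolution these are the partial sums of the elliptic sequence
\cite{Yau,NN}.) The \emph{branches} of $C$ are the components $\Gamma_i$ of
$\Gamma-B$. Each is attached by one edge, from its \emph{root}
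$t_i\in\Gamma_i$ to its \emph{foot} $a_i\in B$. Let $e_i$ be the rational cycle
supported on $\Gamma_i$ with $e_i\cdot E_j=-\delta_{jt_i}$ for $j\in\Gamma_i$,
and let $n_i$ be the least positive integer with $n_ie_i$ integral.

We call an elliptic singularity $X$ \emph{forked} if it is $\Q$-Gorenstein and
has a Gorenstein cycle $C$ with the following properties.
\begin{itemize}
\item Two branches of $C$ are single $(-2)$-vertices $\ell_1,\ell_2$ with the
same foot $a$.
\item The component $\Gamma_0$ of $\Gamma-\{a\}$ containing $B-\{a\}$ satisfies
\begin{equation}\label{eq:det}
\det\Gamma_0=\prod\det\Gamma_k ,
\end{equation}
the product being over the branches of $C$ that lie in $\Gamma_0$.
(Determinants are taken in absolute value.)
\item Every end other than $\ell_1,\ell_2$ has an end-curve function.
\end{itemize}
We call $\Gamma$ \emph{tame} if, for each Gorenstein cycle $C$ with at least
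two branches, either $Z_a=C_a=1$ for some vertex $a$, or two of the branches
satisfy $Z_{a_i}\le n_i$. Kodaira graphs are tame, and so are the graphs of
elliptic double points (Proposition \ref{prop:tame}).

\begin{theorem}\label{th:main}
Let $X$ be elliptic.
\begin{enumerate}
\item If $X$ is forked, then $\tilde X$ is a complete intersection, although
$X$ is not a splice quotient.
\item If $\Gamma$ is tame, then $\tilde X$ is a complete intersection if and
only if $X$ is a splice quotient or is forked.
\end{enumerate}
\end{theorem}

The simplest examples have the graph
\begin{equation}\label{eq:graph}
\vcenter{\xymatrix@R=2pt@C=22pt{
-2\ar@{-}[dr]&&&-2\\
&-1\ar@{-}[r]&-b\ar@{-}[ur]\ar@{-}[dr]\\
-3\ar@{-}[ur]&&&-n}}
\qquad\quad b\ge8 .
\end{equation}
No splice quotient has this graph. If $n=2$, every $\Q$-Gorenstein structure
on it is forked, and the cover is given in $\C^4$ by
$$y_1^2=x_1^3+\cdots,\qquad y_2^2=x_2^3+\cdots,$$
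where the dots stand for terms of higher weight. If $n\ge3$, the cover is
never a complete intersection. This gives counterexamples to Conjecture
\ref{conj} with $p_g=1$, and hypersurface counterexamples with $p_g=2$. Since
Theorem \ref{th:known} covers $p_g=0$ and the Gorenstein case of $p_g=1$, both
values are least possible. We also find a forked singularity with four ends
whose cover has embedding dimension $5$, so the second half of the conjecture
can fail when the first half holds.

We expect that tameness is unnecessary in Theorem \ref{th:main}(2), but we
have not been able to remove it.

The idea of the proof of (2) is as follows. When an end-curve function is
missing, some minimal generator of the maximal ideal of $\tilde X$ factors as a
product of sections of two dual non-torsion line bundles. This leads to a
$2\times2$ determinant among the minimal equations of $\tilde X$. On a
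complete intersection such an equation forces both line bundles to be
generated by two sections, and that determines the shape of the graph. The
proof is in Section \ref{sec:proof}, and the examples are in Section
\ref{sec:other}. The last section proves (1) by computing an associated graded
ring of the cover.

\section{Review of elliptic singularities}\label{sec:review}

From now on $X$ is elliptic. The methods of this section are those of Laufer
\cite{La}. Lemmas \ref{le:gor} and \ref{le:lift}--\ref{le:end} are close to
results in \cite{Ne,NN}. We give proofs because we need them on the minimal
good resolution.

Let $L$ be the lattice of integral cycles and $L'\subset L\otimes\Q$ its dual,
with basis $E_j^*$ defined by $E_j^*\cdot E_k=-\delta_{jk}$. We write
$\eta\equiv\eta'$ if $\eta-\eta'\in L$. We say that $\eta=\sum m_jE_j^*$ has
$m_j$ \emph{arrows} at $j$, and that $\eta$ is \emph{antinef} if all
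$m_j\ge0$. A nonzero antinef cycle has positive coefficients, and the minimum
of two congruent antinef cycles is antinef. We regard $K$ as an element of $L'$
and put $\chi(\eta)=-\eta\cdot(\eta+K)/2$, so that
$$\chi(\eta+\eta')=\chi(\eta)+\chi(\eta')-\eta\cdot\eta',\qquad
\chi(-K-\eta)=\chi(\eta).$$
\emph{Laufer's algorithm} on a set $\Omega$ of vertices repeatedly adds to
$\eta$ a curve $E_j$, $j\in\Omega$, that meets it positively. It never
increases $\chi$. It stops at the least cycle $\eta+l$, with $l\ge0$ integral
and supported on $\Omega$, that is antinef on $\Omega$.

By \cite{La}, $\chi(N)\ge0$ for every integral $N>0$, and among the $N>0$ with
$\chi(N)=0$ there is a least one, $C_{\min}$. Hence every such $N$ has
connected support. The fundamental cycle of a connected subgraph has $\chi=0$
if the subgraph contains the support of $C_{\min}$. Otherwise the subgraph is
rational and its fundamental cycle has $\chi=1$.

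\begin{lemma}\label{le:gor}
\begin{enumerate}
\item An integral cycle $C>0$ with $(K+C)\cdot E_j\ge0$ on its support $B$ is
Gorenstein. Moreover $\chi(C)=0$, and $\kappa:=-K-C$ is antinef with an arrow
at every root.
\item Each branch $\Gamma_i$ is rational, its fundamental cycle has
coefficient $1$ at $t_i$, and $C_{a_i}=1$.
\item The Gorenstein cycles are totally ordered. If $C<C'$, then $C'-C$ has the
same support $B'$ as $C'$, and $B'$ contains all the roots $t_i$. The
fundamental cycle of any connected subgraph containing $B'$ has no arrows
on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The first two claims follow from $(K+C)\cdot C=-2\chi(C)\le0$. A
$(-1)$-curve $E$ has at least three neighbors, and $2E$ plus three of them has
$\chi=0$. So $E\le C_{\min}\le C$. Thus $K\cdot E_j\ge0$ off $B$, which gives
the claim about $\kappa$.

(2) The branch is disjoint from $C_{\min}$, so it is rational. If $l$ is its
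fundamental cycle, then $0\le\chi(C+l)=1-C_{a_i}l_{t_i}$.

(3) By (1), the maximum $M$ of two Gorenstein cycles $C,C'$ is Gorenstein, and
$M-C$, $M-C'$ are antinef on the support of $M$. So each is zero or has full
support. They have no common component, so one of them is zero. If $C<C'$,
then $C'_{a_i}\ge2$, so $t_i\in B'$ by (2).

The fundamental cycle $Z'$ of $B'$ satisfies $Z'\le C'-C$. In
$$0=\chi(C')=\chi(Z')+\chi(C'-Z')-Z'\cdot(C'-Z')$$
no term is negative, so $Z'$ has no arrows on the support of $C'-Z'$, which
contains $B$. Note that this makes $C'-Z'$ Gorenstein. Now run Laufer's
algorithm from $Z'$ on a larger subgraph. Every cycle $N$ that occurs has
$\chi(N)=0$, so $N\cdot C=-\chi(N+C)\le0$. By induction, no curve in $B$ or
adjacent to $B$ is ever added.
\end{proof}

For the rest of the section fix a Gorenstein cycle $C$. Let $C^-$ be the
preceding one (zero if there is none), with support $B^-$. Vertices with
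$C_a=1$, in particular the feet, lie outside $B^-$.

The \emph{content} of $\eta$ in $\Gamma_i$ is $c_i(\eta)=-\eta\cdot e_i$. It
counts the arrows in $\Gamma_i$ with positive weights. We say that $\eta$
\emph{misses} $\Gamma_i$ if it has no arrows there. Write $\eta\sim\eta'$ if
$\eta-\eta'$ is integral and supported off $B$. For $\eta$ antinef, let
$\low\eta$ be the least antinef cycle with $\low\eta\sim\eta$. On $B$ it has
the arrows of $\eta$, and possibly more at the feet.

Call an antinef cycle $\beta$ \emph{small} if $\low\beta$ has no arrows on $B$.
Every antinef $\beta'\sim\beta$ then has the same coefficients at the roots as
$\low\beta$. So $\beta'$ has no arrows on $B$, and has the same contents as
$\beta$. An antinef summand of a small cycle is small.

\begin{lemma}\label{le:small}
\begin{enumerate}
\item The cycle $\kappa$ is small. For each small $\beta$ there is a small
$\beta^\vee$ with $\beta+\beta^\vee\sim\kappa$, having the same arrows as
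$\kappa$ on each branch that $\beta$ misses.
\item Let $\beta$ be small and $\eta\equiv\beta$ antinef, with
$\eta_a\le\beta_a$ for some $a\in B$. Then $\eta+\eta'\sim\beta$ for some
antinef $\eta'$. So $\eta$ is small and $c_i(\eta)\le c_i(\beta)$ for all $i$.
\item In \textup{(2)} we have $\eta\sim\beta$ if $\eta_a=\beta_a$, or if
$\eta+\beta^\vee$ has an arrow at a root. The latter holds whenever $\beta$
misses a branch.
\end{enumerate}
\end{lemma}
\begin{proof}
First let $\eta\equiv\kappa$ be antinef with $\eta_a\le\kappa_a$. Write
$\eta=-K-P+Q$, where $P,Q\ge0$ have no common component. Then $P_a\ge C_a$, and
on the support of $P$ we have
$(K+P)\cdot E_j=-\eta\cdot E_j+Q\cdot E_j\ge0$. So $P$ is Gorenstein,
$P\ge C$, and $\eta$ has no arrows on the support of $P$. The same applies to
$\low\eta$, so $\eta$ is small. If $\eta$ has an arrow at a root, then $P=C$
and $\eta\sim\kappa$.

For (1) we may assume $\beta=\low\beta$. Run Laufer's algorithm off $B$ from
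$\kappa-\beta$, obtaining $\beta^\vee=\kappa-\beta+l$. Since $C\cdot\beta=0$,
$$\chi(\beta-l)+C\cdot l=\chi(C+\beta-l)=\chi(\beta^\vee)
\le\chi(\kappa-\beta)=\chi(\beta).$$
The same algorithm started at $\beta-l$ stops at an antinef cycle $\le\beta$,
which is $\beta$ by minimality. So $\chi(\beta)\le\chi(\beta-l)$, and hence
$C\cdot l=0$. Thus $\beta^\vee$ is antinef on $B$ as well, and (1) follows.

For (2) and (3), apply the first paragraph to $\eta+\beta^\vee$ and put
$\eta'=(\eta+\beta^\vee)^\vee$. If $\eta_a=\beta_a$, then $\eta'_a=0$, so
$\eta'=0$.
\end{proof}

Suppose $C_a=1$. The coefficients of $C$ at the neighbors of $a$ add up to $2$.
They cannot be $1$ and $1$, since the argument would repeat and give an
infinite string. So $B-\{a\}$ lies in one component $\Gamma_0$ of
$\Gamma-\{a\}$. Keeping only the arrows in $\Gamma_0$ defines a surjection
$\rho$ from $L'$ to the discriminant group $D_0$ of $\Gamma_0$.

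\begin{lemma}\label{le:det}
The map $\rho$ is injective on $\sim$-classes of small cycles with all arrows
in $\Gamma_0$. These classes map onto $D_0$ if and only if \eqref{eq:det}
holds.
\end{lemma}
\begin{proof}
If $\rho(\beta)=\rho(\beta')$, then $\beta=\beta'+kE_a^*+l$ with $l\in L$
supported on $\Gamma_0$, and we may assume $k\ge0$. Lemma \ref{le:small} gives
$\beta'+kE_a^*\sim\beta$, so $k=0$ and $\beta'\sim\beta$. The cycles
$\low\beta$ in question are obtained by choosing, for each branch
$\Gamma_k\subset\Gamma_0$, the arrows of the least antinef cycle in one class
of the discriminant group of $\Gamma_k$. So there are $\prod\det\Gamma_k$ of
them.
\end{proof}

We turn to line bundles, following \cite{Ok}. Since the link is a rational
homology sphere, $\Pic Y=L'\oplus H^1(\O_Y)$. We write $\O(\eta)$ for the
\emph{natural} bundle given by $\eta\in L'$, and $\epsilon_q$ for the bundle
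given by $q\in H^1(\O_Y)$. Likewise $\Pic^0N=H^1(\O_N)$ for integral $N>0$. The
singularity is $\Q$-Gorenstein if and only if $\omega_Y=\O(K)$. Put
$$M_q=\bigoplus_{[\eta]\in L'/L}
H^0\bigl(X-\{o\},\O(-\eta)\otimes\epsilon_q\bigr),$$
taking germs at $o$. Then $R=M_0$ is the local ring of $\tilde X$, with maximal
ideal $\m$. Each $M_q$ is a reflexive $R$-module of rank one, and
$M_qM_{q'}\subset M_{q+q'}$.

By a \emph{section} of \emph{twist} $q$ we mean a nonzero element $f$ of one
summand of $M_q$. A \emph{function} will now mean a section of twist $0$. There
is a unique antinef cycle $(f)$ such that $f$ extends to a section of
$\O(-(f))\otimes\epsilon_q$ on $Y$ that vanishes identically on no $E_j$. Its
arrows record the intersections of the zero divisor of $f$ with the $E_j$. We
put $\nu_j(f)=(f)_j$, and apply the terminology for cycles to $f$ through
$(f)$. Splitting the zero divisor of $f$ into two parts factors $f$ as a
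product of two sections. Every antinef cycle is the cycle of a section, as one
sees by taking transverse discs.

\begin{lemma}\label{le:lift}
Let $\LL$ be a nef line bundle on $Y$ with $\LL\cdot C'>0$ for every Gorenstein
cycle $C'>C$. Then $H^1(\LL(-C))=0$, so $H^0(\LL)\to H^0(\LL|_C)$ is onto.
\end{lemma}
\begin{proof}
Otherwise take a minimal $N>0$ with $H^1(\LL(-C)|_N)\ne0$. For each $E_j\le N$
we then have $H^1(\LL(-C-N+E_j)|_{E_j})\ne0$, that is,
$(K+C+N)\cdot E_j\ge\LL\cdot E_j$. By Lemma \ref{le:gor}, $C'=C+N$ is
Gorenstein and has the same support as $N$. So $\LL\cdot C'=0$, a
contradiction.
\end{proof}

\begin{lemma}\label{le:trivial}
\begin{enumerate}
\item A nonzero class $\xi\in H^1(\O_N)$ is nonzero on some Gorenstein cycle
$\le N$. The least such cycle has trivial dualizing sheaf.
\item If $\omega_C$ is trivial and $P\ne P'$ are smooth points of $C$, then
$\O_C(P)\not\cong\O_C(P')$.
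\end{enumerate}
\end{lemma}
\begin{proof}
(1) We may take $N$ minimal with $\xi|_N\neq0$. Then
$H^1(\O_{E_j}(E_j-N))\ne0$ for each $E_j\le N$, so $N$ is Gorenstein. Take a
section of $\omega_N$ that pairs nontrivially with $\xi$. It lies in no
$H^0(\omega_{N-E_j})$, so it vanishes identically on no $E_j$. As $\omega_N$
has degree zero on each curve, the section has no zeros.

(2) By the residue theorem, all sections of $\O_C(P)\cong\omega_C(P)$ vanish
at $P$.
\end{proof}

\begin{lemma}\label{le:twist}
Let $f$ be a section of twist $q$ that is not small, and let $q'-q$ vanish on
$C^-$. Then there is a section $f'$ of twist $q'$ with $(f')\sim(f)$.
\end{lemma}
\begin{proof}
Let $\low f$ have $d\ge1$ arrows at $b\in B$, and put
$\LL=\O(-\low f)\otimes\epsilon_{q'}$. By Lemma \ref{le:trivial}, $q'-q$
vanishes on $C-E_b$, so $f$ gives a section of $\LL|_{C-E_b}$. The kernel of
$\LL|_C\to\LL|_{C-E_b}$ is $\O_{E_b}(d-2)$, so this section extends to $C$. It
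then extends to $Y$ by Lemma \ref{le:lift}. It remains to make the extension
nonzero on $E_b$ when $C_b=1$. If $d\ge2$ we can add a section of the kernel.
If $d=1$ it is automatic, since $f$ is nonzero on the length two scheme
$E_b\cap(C-E_b)$.
\end{proof}

For $\eta\in L'$ without arrows on $B$, let $\lambda(\eta)\in H^1(\O_C)$ be the
class of $\O(\eta)|_C$. It is zero on the $E_j$ with $j\in\Gamma_i-\{t_i\}$.
Over $\Q$ these span the cycles of content zero with all arrows in $\Gamma_i$.
Hence
$$\lambda(\eta)=\sum_ic_i(\eta)\,p_i$$
for certain $p_i\in H^1(\O_C)$. The twist of a small section $f$ restricts to
$\lambda(f)$ on $C$. If $p_i\ne0$ we say that $\Gamma_i$ and its vertices are
\emph{obstructed} on $C$.

\begin{lemma}\label{le:end}
\begin{enumerate}
\item An end $j$ has an end-curve function if and only if it is obstructed on
no Gorenstein cycle.
\item Suppose $X$ is $\Q$-Gorenstein and no branch of $C$ is obstructed. Then
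$\omega_C$ is trivial, and $\O_C(P_i)\cong\O(-E_{a_i}^*)|_C$, where
$P_i=E_{a_i}\cap E_{t_i}$. Distinct branches have distinct feet.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Up to taking a power, an end-curve function is a function with cycle
$E_j^*$. This trivializes $\O(-E_j^*)$ on any cycle not containing $E_j$.
Conversely, it suffices to find a section of $\O(-E_j^*)$ that is nonzero on
some curve other than $E_j$, because these curves form a connected set on
which the bundle has degree zero. If $j$ lies in a Gorenstein cycle, take the
least one and apply Lemma \ref{le:twist} to a section with cycle $E_j^*$.
Otherwise apply Lemma \ref{le:lift} to the largest Gorenstein cycle.

(2) We have $\omega_C=\O(-\kappa)|_C$ and $\O_C(P_i)=\O(E_{t_i})|_C$, and
neither $\kappa$ nor $E_{t_i}+E_{a_i}^*$ has arrows on $B$. The last claim
follows from Lemma \ref{le:trivial}(2).
\end{proof}

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}

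Here we prove the ``only if'' part of Theorem \ref{th:main}(2). The rest
follows from Theorem \ref{th:known} and Theorem \ref{th:explicit} below. The
complete intersection property is used through the following lemma.

\begin{lemma}\label{le:rank}
Suppose $R$ is a complete intersection. Let $u,u'\in M_p$ and
$v,v'\in M_{-p}$ be such that the four products $w=uv$, $x=uv'$, $y=u'v$,
$u'v'$ lie in $\m$. Suppose each of the pairs $w,x$ and $w,y$ is linearly
independent in $\m/\m^2$. Then $M_p=Ru+Ru'$ and $M_{-p}=Rv+Rv'$.
\end{lemma}
\begin{proof}
Write $R=S/I$ with $(S,\mathfrak n)$ regular and $I\subset\mathfrak n^2$. Given
$g\in M_p$, lift to $S$ the $3\times2$ matrix of products of $u,u',g$ with
$v,v'$. Let $\Delta_i\in I$ be the minor omitting row $i$. By unique
factorization of quadratic forms, $\Delta_3\notin\mathfrak n^3$. So $\Delta_3$
belongs to a basis of the free $R$-module $I/I^2$. In this module Laplace
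expansion gives $uv\Delta_1-u'v\Delta_2+gv\Delta_3=0$. Taking the
$\Delta_3$-coordinate and cancelling $v$ shows that $g\in Ru+Ru'$. The other
claim is symmetric.
\end{proof}

Assume from now on that $X$ is $\Q$-Gorenstein. Let $C$ be a Gorenstein cycle
such that
\begin{equation}\label{eq:first}
\text{some vertex is obstructed on $C$, but no vertex outside $B$ is
obstructed on $C^-$.}
\end{equation}
By Lemma \ref{le:trivial}, $\omega_C$ is trivial, so $\lambda(\kappa)=0$. In
particular at least two branches are obstructed. Choose a norm on $H^1(\O_C)$
and put $\|\eta\|=\sum c_i(\eta)|p_i|$. Let $\W$ be the set of small functions
in $\m$ that miss all unobstructed branches.

\begin{lemma}\label{le:w}
The set $\W$ is not empty. Let $w\in\W$ have least norm. Then $w$ has arrows in
at least two branches, and $w\notin\m^2+\C x$ for every function $x$ that is
not small.
\end{lemma}
\begin{proof}
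Let $\beta$ consist of the arrows of $\kappa$ in the obstructed branches. It is
small, it has an arrow at a root, and $\lambda(\beta)=0$. By Lemma
\ref{le:lift}, a trivialization of $\O(-\beta)|_C$ lifts to an element of $\W$.
The second claim follows from $\lambda(w)=0$.

Suppose $w$ is a linear combination of $x$ and products $fg$ of functions in
$\m$. We may assume that all terms lie in the summand of $w$. For $a\in B$, one
term has $\nu_a\le\nu_a(w)$. By Lemma \ref{le:small} it is small, with contents
at most those of $w$. So it is a product $fg$ with $f,g\in\W$ and
$\|f\|+\|g\|\le\|w\|$, which is impossible.
\end{proof}

Now let $C$ be the \emph{least} Gorenstein cycle with an obstructed branch.
Call a section \emph{admissible} if its twist vanishes on $C^-$. Every section
without arrows on $B^-$ is admissible. Call an antinef cycle admissible if,
for some admissible section $f$, it has exactly the arrows of $f$ on $B^-$ and
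at least those of $f$ on $B$. Thus $(f)$, $\low f$ and $Z$ are admissible, and
so are sums of admissible cycles.

Let $\beta$ be small. A vertex $a$ with $C_a=1$ is \emph{good} for $\beta$ if
$Z_a=1$, or if $\beta$ misses a branch $\Gamma_l$ with foot $a$ and
$Z_a\le n_l$.

\begin{lemma}\label{le:key}
Let $C_a=1$, let $\beta$ be small, and put $\gamma=\beta+E_a^*$. Let
$\eta\equiv\gamma$ be antinef with $\eta_a\le\gamma_a$.
\begin{enumerate}
\item Suppose $\eta$ has an arrow in a branch $\Gamma_i$ with foot $a$ that
$\beta$ misses. Then $\eta$ has no arrows on $B$, and
$c_k(\eta)\le c_k(\beta)$ for $k\ne i$. If $\eta_a=\gamma_a$, or if $\beta$
misses a second branch, then $c_k(\eta)=c_k(\beta)+\delta_{ki}$ for all $k$.
\item Suppose $\eta$ is admissible, has no arrow at $a$, and
$\eta_a=\gamma_a$. Then $\eta$ has no arrows on $B$, and there is a branch
$\Gamma_i$ with foot $a$ such that $c_k(\eta)=c_k(\beta)+\delta_{ki}$ for all
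$k$.
\item Suppose $\eta$ is admissible and $a$ is good for $\beta$. Then $\eta$ has
at most one arrow on $B$, and this can only be at $a$. There is at most one
branch with $c_i(\eta)>c_i(\beta)$. If there is one, its foot is $a$ and $\eta$
has no arrows on $B$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $A$ be the reduced path from $t_i$ to a vertex of $\Gamma_i$ where
$\eta$ has an arrow, and put $\eta'=\eta+\beta^\vee-A-E_a^*$. At
$j\in\Gamma_i$ the cycle $\beta^\vee$ has $-E_j^2-2+\delta_{jt_i}$ arrows. At a
vertex $j$ of the path, $-A$ contributes $E_j^2$ plus the number of neighbors
of $j$ on the path. So $\eta'$ is antinef on $\Gamma_i$. Elsewhere it has the
arrows of $\eta+\beta^\vee$. Since $\eta'\equiv\kappa$ and
$\eta'_a-\kappa_a=\eta_a-\gamma_a$, we can apply Lemma \ref{le:small} to
$\eta'$ and $\kappa$. The claims follow, because $c_k(A)=\delta_{ki}$.

(2) Write $\eta+\beta^\vee=-K+E_a^*-P+Q$, where $P,Q\ge0$ have no common
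component. Then $P_a=1$. For $j$ in the support of $P$ we have
$$(K+P)\cdot E_j=d_j-\delta_{ja},\qquad
d_j:=-(\eta+\beta^\vee)\cdot E_j+Q\cdot E_j\ge0 .$$
So $\sum P_jd_j=1-2\chi(P)$. Hence $\chi(P)=0$, and $d_j=\delta_{jb}$ for a
vertex $b$ with $P_b=1$.

If $b=a$, then $P$ is Gorenstein with $P_a=1$, so $P=C$. Thus
$\eta+\beta^\vee=\kappa+E_a^*+Q$, with $Q\cdot E_j=\delta_{ja}$ on $B$. This is
the claim.

Suppose $b\ne a$. The equation $(K+P)\cdot E_a=-1$ says that $a$ has just one
neighbor in the support of $P$, and that its coefficient is $1$. Remove $E_a$
and repeat with this neighbor, until $b$ is reached. What remains is a
Gorenstein cycle $C''$ that omits $a$, so $C''<C$. The vertex $b$ is the foot
of the branch of $C''$ containing $a$, and the root $t$ of this branch lies in
$B$ and in the support of $P$. By Lemma \ref{le:end}(2) no other branch of
$C''$ has foot $b$, so $Q\cdot E_b=0$. Therefore $\eta$ has exactly one arrow
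on the support of $C''$, at $b$, and none at $t$. The same then holds for some
admissible section. Its divisor cuts $C''$ in one smooth point, different from
$E_b\cap E_t$. Both points have the line bundle $\O(-E_b^*)|_{C''}$,
contradicting Lemma \ref{le:trivial}(2).

(3) Adding $Z$ to $\eta$ only adds arrows, so we may assume that
$c=\gamma_a-\eta_a$ satisfies $0\le c<Z_a$. If $\eta$ has an arrow at $a$,
apply Lemma \ref{le:small} to $\eta-E_a^*$. If not, and $c=0$, apply (2).
Otherwise $Z_a>1$, so there is a branch $\Gamma_l$ as in the definition of
good, and $0<c<n_l$. If $\eta$ missed $\Gamma_l$, the part of the integral
cycle $\gamma-\eta$ supported on $\Gamma_l$ would be $ce_l$, which is not
integral. So (1) applies.
\end{proof}

We can now give the proof. Suppose that $\Gamma$ is tame, that $R$ is a
complete intersection, and that $X$ is not a splice quotient. Then $X$ is
$\Q$-Gorenstein. By Theorem \ref{th:known} and Lemma \ref{le:end} there is a
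least Gorenstein cycle $C$ with an obstructed branch. We show in four steps
that $C$ makes $X$ forked.

Take $w$ as in Lemma \ref{le:w}. We factor it as $w=uv$, where $u$ carries the
arrows of $w$ in one branch $\Gamma_1$ not missed by $w$, and $v$ carries the
rest. Thus $\lambda(v)=-\lambda(u)\ne0$. We also need a vertex $a'$ good for
$v$ and a vertex $a''$ good for $u$. If some vertex is good for $w$, we use it
for both. If not, tameness gives two branches with $Z_{a_i}\le n_i$, and $w$
has arrows in both. We then take $\Gamma_1$ to be the first, $a'$ its foot, and
$a''$ the foot of the second. This is the only use of tameness.

If $C_a=1$ and $q$ vanishes on $C^-$, Lemma \ref{le:twist} gives a section
$U_{a,q}$ of twist $q$ with $\low{U_{a,q}}=E_a^*$. Let $p$ be the twist of $u$,
and put $u'=U_{a',p}$ and $v'=U_{a'',-p}$.

\subsection*{Step 1: two generators}
We claim that
\begin{equation}\label{eq:two}
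M_p=Ru+Ru',\qquad M_{-p}=Rv+Rv'.
\end{equation}
By Lemmas \ref{le:rank} and \ref{le:w} it is enough to show that $uv'$ and
$u'v$ are not in $\m^2$. The two cases are alike, so suppose $uv'\in\m^2$. Then
there are functions $f,g\in\m$ such that Lemma \ref{le:key}(3) applies to
$\eta=\low f+\low g$, with $\beta=\low u$ and $a=a''$.

If $c_k(\eta)\le c_k(\beta)$ for all $k$, then one of $f,g$ is small. It lies
in $\W$ and has norm at most $\|\beta\|<\|w\|$, which is impossible. So
$c_i(\eta)>c_i(\beta)$ for exactly one $i$, and both $f$ and $g$ are small.

If $p_i\ne0$, then $f,g\in\W$. From $\lambda(\eta)=0$ we get
$c_i(\eta)|p_i|\le\sum_{k\ne i}c_k(\eta)|p_k|$. So
$\|f\|+\|g\|\le2\|\beta\|<2\|w\|$, again impossible.

If $p_i=0$, then $\beta$ misses $\Gamma_i$. It also misses a branch in which
the other factor of $w$ has arrows. Lemma \ref{le:key}(1) gives
$0=\lambda(\eta)=\lambda(\beta)\ne0$. This proves \eqref{eq:two}.

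\subsection*{Step 2: the obstructed branches}
Let $g$ be a small section that misses $\Gamma_1$, with $\lambda(g)\ne0$ and
with $a'$ good for $g$. Choose $q$ so that $gU_{a',q}$ has twist $p$, and write
$gU_{a',q}=ru+r'u'$, where $r,r'$ are functions or zero. If
$\nu_{a'}(r')\le\nu_{a'}(g)$, Lemma \ref{le:small}(3) gives $(r')\sim(g)$, and
so $\lambda(g)=0$. Therefore $\nu_{a'}(ru)=\nu_{a'}(gU_{a',q})$. Apply Lemma
\ref{le:key} to $\eta=\low r+\low u$ and $\beta=\low g$. Part (3) shows that
$\Gamma_1$ has foot $a'$ and that $r$ is small. Part (1) then gives
\begin{equation}\label{eq:u}
\lambda(u)=\lambda(g)+p_1 .
\end{equation}
This applies to $g=v$. The same argument in $M_{-p}$, with $g=u$, shows that
all arrows of $v$ lie in one branch $\Gamma_2$, with foot $a''$. It also gives
\begin{equation}\label{eq:v}
\lambda(v)=\lambda(g)+p_2
\end{equation}
whenever $g$ is small, misses $\Gamma_2$, has $\lambda(g)\neq0$, and $a''$ is
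good for $g$.

Taking $g=v$ and $g=u$ we get $p_1=2\lambda(u)=-2\lambda(v)=-p_2$. So
\eqref{eq:u} reads $\lambda(g)=p_2/2$, and \eqref{eq:v} reads
$\lambda(g)=p_1/2$. Let $\kappa^{(k)}$ consist of the arrows of $\kappa$ in
$\Gamma_k$. Applying \eqref{eq:u} to sections with cycles $\kappa^{(2)}$ and
$E_{t_2}^*$ shows that both have content $1/2$. So
$\kappa^{(2)}=E_{t_2}^*$, which means that $\Gamma_2$ consists of
$(-2)$-curves. Also $e_2$ has coefficient $1/2$ at $t_2$, so $t_2$ has no
neighbor in $\Gamma_2$. Thus $\Gamma_2$ is a single $(-2)$-vertex $\ell_2$.
Likewise $\Gamma_1$ is a single $(-2)$-vertex $\ell_1$, and
$(u)=E_{\ell_1}^*$, $(v)=E_{\ell_2}^*$.

Suppose some other branch is obstructed. Since $\lambda(\kappa)=0$ and
$p_1+p_2=0$, there are at least two such branches. By our choice of $a'$ and
$a''$, both vertices are good for $\kappa^{(k)}$ for one of these branches
$\Gamma_k$. Then $p_2/2=\lambda(\kappa^{(k)})=p_1/2$, a contradiction.

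Finally write $U_{a'',p}=ru+r'u'$, and apply Lemma \ref{le:key}(3), with
$\beta=0$ and $a=a''$, to a term of least $\nu_{a''}$. The cycle
$\low r+\low u$ has an arrow in $\Gamma_1$, whose foot is $a'$, and
$\low{r'}+\low{u'}$ has an arrow at $a'$. In either case $a'=a''$. We call this
vertex $a$.

\subsection*{Step 3: the determinant}
Let $Z'$ be the fundamental cycle of $\Gamma-\{\ell_1,\ell_2\}$. From
$\chi(Z'+E_{\ell_1})\ge0$ and $\chi(Z'+E_{\ell_1}+E_{\ell_2}+E_a)\ge0$ we get
$Z'_a=1$ and $Z'\cdot E_a\le-1$. So $Z'+\frac12(E_{\ell_1}+E_{\ell_2})$ is
antinef. It has no arrows on $B^-$, so it is the cycle of an admissible section
$\zeta$. Note that $\rho(l)=l_a\rho(E_a)$ for $l\in L$. Hence
$$\nu_a(\zeta)=1,\qquad\rho(\zeta)=\rho(E_a),\qquad\rho(u)=\rho(u')=0 .$$

Let $h\in D_0$. Every cycle with sufficiently many arrows at each vertex is the
cycle of a function, so there are admissible sections $g$ with $\rho(g)=h$.
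Choose one with $\nu_a(g)$ least. Suppose it is not small. By Lemma
\ref{le:twist} we may take $g\in M_p$, so $g=ru+r'u'$. One term, say $ru$, has
$\nu_a(ru)=\nu_a(g)-c$ with $c\ge0$ an integer. Then $r\zeta^c$ is admissible,
$\rho(r\zeta^c)=h$, and $\nu_a(r\zeta^c)=\nu_a(g)-\nu_a(u)$. This contradicts
minimality, and the term $r'u'$ is treated in the same way. So $g$ is small,
and its arrows in $\Gamma_0$ form a small cycle mapping to $h$. Lemma
\ref{le:det} gives \eqref{eq:det}.

\subsection*{Step 4: the other ends}
Suppose that a vertex other than $\ell_1,\ell_2$ is obstructed on some
Gorenstein cycle, and let $\hat C$ be the least cycle for which this happens.
By Step 2, $\hat C>C$. So its support contains $\ell_1,\ell_2$, and it
satisfies \eqref{eq:first}. Let $\hat w\in\hat\W$ be given by Lemma \ref{le:w}
for $\hat C$. Factor it as $\hat w=\hat u\hat v$, where $\hat u$ carries its
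arrows in one branch, and let $\hat p$ be the twist of $\hat u$. The function
$w$ is not small for $\hat C$. So Lemma \ref{le:twist}, applied to $\hat C$,
replaces it by sections $w_\pm$ of twists $\pm\hat p$.

We claim that $\hat uw_-\notin\m^2$. Lemma \ref{le:small}(2) for $\hat C$ shows
that $\hat u$ is also small for $C$. Hence so is $\gamma=(\hat u)+(w)$. If the
claim fails, the same lemma for $C$ gives functions $f,g\in\m$ and an antinef
$\eta$ with $(f)+(g)+\eta\sim\gamma$. This cycle has exactly one arrow at each
$\ell_i$. Since $\lambda(f)=\lambda(g)=0$, one of the two functions, say $f$,
has no arrow at either $\ell_i$. So $(f)$ is a summand of the antinef cycle
$(f)+(g)+\eta-(w)$, which is congruent to $(\hat u)$ and has the same
coefficient at $a$. By Lemma \ref{le:small} for $\hat C$, the function $f$ lies
in $\hat\W$ and has smaller norm than $\hat w$. This contradiction proves the
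claim. In the same way $\hat vw_+\notin\m^2$. Lemmas \ref{le:rank} and
\ref{le:w} now give $M_{\hat p}=R\hat u+Rw_+$.

The parity of the total number of arrows at $\ell_1$ and $\ell_2$ depends only
on the class of a cycle in $L'/L$. Both $\hat u$ and $w_+$ are even. Choose an
odd function with least $\nu_a$. It is not small for $\hat C$, so
$M_{\hat p}$ contains an odd section with the same $\nu_a$. Writing this
section as $r\hat u+r'w_+$, we see that $r$ or $r'$ is an odd function with
smaller $\nu_a$, a contradiction.

By Lemma \ref{le:end}, all ends other than $\ell_1,\ell_2$ therefore have
end-curve functions. So $X$ is forked.\qed

\section{Tame graphs, examples}\label{sec:other}

This section justifies the remaining claims of the Introduction.

\begin{proposition}\label{prop:tame}
An elliptic graph is tame in each of the following cases.
\begin{enumerate}
\item $Z_j=1$ for every end $j$ outside the support of $C_{\min}$.
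\item It is a Kodaira graph \cite{Ka}, that is, $Z_j=1$ whenever
$Z\cdot E_j<0$.
\item $K$ is integral and $-Z^2\le2$, as holds for double points.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $C$ have at least two branches. On $\Gamma_i$ we have $Z\ge Z_{a_i}e_i$,
and the coefficients of $e_i$ are at least $1/n_i$. So $Z_{a_i}\le n_i$ as soon
as $Z$ has a coefficient $1$ in $\Gamma_i$. This proves (1).

If $Z$ has no arrows on $B$, it is small. It then has an arrow in every branch,
since otherwise Lemma \ref{le:small}(3) would give $0\sim Z$. In cases (2) and
(3) these arrows are at vertices where $Z$ has coefficient $1$, and we are
done. In case (3) we have $\kappa\in L$, so $Z\le\kappa$ is always small. In
case (2) it remains to treat an arrow at $a\in B$, where $Z_a=1$. If
$C=C_{\min}$, then $C\le Z$, so $C_a=1$. Otherwise, by the proof of Lemma
\ref{le:gor}(3), $C$ is the sum of the fundamental cycle of $B$ and a smaller
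Gorenstein cycle. The latter omits $a$, so again $C_a=1$.
\end{proof}

Not every elliptic graph is tame. An example is the star-shaped graph with
center $-1$ and legs $(-2)$, $(-4,-2)$, $(-6,-2)$.

We shall use Popescu-Pampu's theorem \cite{PP} that every resolution graph
belongs to some $\Q$-Gorenstein singularity.

\begin{proposition}\label{prop:ex}
\begin{enumerate}
\item Conjecture \ref{conj} holds for every $\Q$-Gorenstein singularity with
graph \eqref{eq:graph} and $n=2$. None of these is a splice quotient.
\item If $n\ge3$, no singularity with graph \eqref{eq:graph} has a complete
intersection as universal abelian cover. The $\Q$-Gorenstein ones have $p_g=1$
if $b\ge9$. They are hypersurfaces with $p_g=2$ if $(b,n)=(8,3)$.
\item There is a singularity whose graph has four ends and whose universal
abelian cover is a complete intersection of embedding dimension $5$.
\end{enumerate}
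\end{proposition}
\begin{proof}
In \eqref{eq:graph}, $Z$ has coefficient $6$ at the $(-1)$-vertex, $3$ and $2$
at the left ends, and $1$ elsewhere. So the graph is an elliptic Kodaira graph.
The cycle $C=C_{\min}$ is twice the $(-1)$-curve plus its three neighbors. Its
two branches have the same foot, so there is no splice quotient, by Lemma
\ref{le:end}. The left ends lie in every Gorenstein cycle, so they have
end-curve functions. Also $\det\Gamma_0=1$. Hence a $\Q$-Gorenstein structure
is forked if and only if $n=2$. Theorems \ref{th:main} and \ref{th:explicit}
give (1) and the first claim of (2).

If $b\ge9$, then $Z$ has an arrow on $B$, so $C$ is the only Gorenstein cycle.
By Lemma \ref{le:lift}, $p_g=h^1(\O_C)=1$. If $b=8$, then $-K=Z+C$ is integral,
the elliptic sequence has length $2$, and $Z^2=-n$. N\'emethi \cite{Ne} proved
that for a Gorenstein elliptic singularity with rational homology sphere link,
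$p_g$ is the length of the elliptic sequence and the embedding dimension is
$\max(3,-Z^2)$. This completes (2).

For (3), take the graph $E_7$ and let $t$ be the end of its longest arm. Attach
a $(-8)$-vertex $a$ to the end of the shortest arm, and attach two
$(-2)$-vertices $\ell_1,\ell_2$ to $a$. The fundamental cycle has coefficients
$3,6,9,7,5,3$ along the long string of $E_7$ (ending at $t$), $5$ on the short
arm, and $1$ at $a,\ell_1,\ell_2$. So the graph is elliptic. Its only Gorenstein
cycle $C$ has the shape and multiplicities of $\tilde E_6$, with branches
$t,\ell_1,\ell_2$. Condition \eqref{eq:det} holds because $\det E_7=2$.

To realize this graph by a forked singularity, start with the resolution $Y_B$
of any singularity with graph $B$. By Lemmas \ref{le:twist} and \ref{le:end},
$Y_B$ carries a transverse disc of twist $0$ at the foot of $t$, and two
disjoint transverse discs at $a$ with opposite nonzero twists. Plumb in three
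$(-2)$-curves along these discs to obtain $Y$. Let $\eta$ be an integral
multiple of $E_t^*$ or of $E_{\ell_1}^*+E_{\ell_2}^*$ lying in $L$. It has equal
coefficients at $\ell_1$ and $\ell_2$. So $\O(\eta)$ restricts to a natural
bundle of degree zero on $Y_B$, which is trivial. Thus $t$ is unobstructed and
$\lambda(\kappa)=0$. By Lemmas \ref{le:lift} and \ref{le:trivial},
$H^1(\O_Y)=H^1(\O_C)$ and $\omega_C$ is trivial. Hence $\omega_Y=\O(K)$, and the
singularity is forked.

Normalize $\nu_a$ so that $E_a^*$ has weight $1$. Then $E_t^*$ has weight
$3/2$. By Theorem \ref{th:explicit}, $\gr R$ has five minimal generators, of
weights $1,1,\frac32,\frac32,\frac32$. Elements of $\m^2$ have weight at least
$2$, so the embedding dimension is $5$.
\end{proof}

Another forked singularity is the double point $z^2=(y+x^2)(y^3+x^{11})$, for
which $\Gamma_0=E_8$. It appears in \cite[Section 4]{LMN} as an example where no
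splice equations exist. By Theorem \ref{th:explicit} it satisfies Conjecture
\ref{conj} nevertheless.

\section{The cover of a forked singularity}\label{sec:explicit}

Let $X$ be forked, with $C,a,\ell_1,\ell_2$ as in the definition. We do not
assume that $\Gamma$ is tame. Filter each summand of $R$ by $\nu_a$, and let
$\gr R$ be the associated graded ring. Computing a cover from such a ring is
in the spirit of \cite{St}.

For a branch $\Gamma_k$, let $\Lambda_k$ be the Artinian algebra with basis the
$\sim$-classes of small cycles with all arrows in $\Gamma_k$. The product of
two basis elements is their sum if this is small, and zero otherwise.

\begin{theorem}\label{th:explicit}
The ring $\gr R$ is a finite free module over a subring
$$A=\C[r^2,r^3,s^2,s^3],$$
with $r,s$ indeterminates of weight $\frac12(E_a^*)_a$. Its fiber over the
origin is $\bigotimes\Lambda_k$, taken over the branches other than
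$\ell_1,\ell_2$. The cover $\tilde X$ is a complete intersection, and $X$ is not
a splice quotient. If $\ell_1,\ell_2$ are the only branches, then $\tilde X$ has
embedding dimension $4$.
\end{theorem}

We begin with the fiber. The curves in the next proof are of the kind studied
in \cite{NW10}.

\begin{lemma}\label{le:Lambda}
Each $\Lambda_k$ is a complete intersection.
\end{lemma}
\begin{proof}
Contract $\Gamma_k$ to a rational singularity, and let $D$ be the germ of the
image of $E_{a_k}$. By Lemma \ref{le:gor}(2), $D$ is smooth, say with coordinate
$\tau$. Its preimage $\tilde D$ in the universal abelian cover is a principal
divisor, so it is a complete intersection by Theorem \ref{th:known}. The ring
$\O_{\tilde D}$ is graded by the discriminant group of $\Gamma_k$, and each
graded piece is free of rank one over $\C\{\tau\}$. Nef line bundles on the
resolution of a rational singularity have no base points \cite{Li}. So the piece
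belonging to a small cycle $\beta$ has a generator of order $c_k(\beta)$ in
$\tau$. After multiplying by units, these generators multiply like the
monomials $\tau^{c_k(\beta)}$. A product of two generators is again a generator
exactly when the sum of the two cycles is small. Hence
$\O_{\tilde D}/(\tau)\cong\Lambda_k$.
\end{proof}

Next we check that Lemmas \ref{le:w} and \ref{le:key} apply to $C$. Two
branches of $C$ have the same foot, so some branch is obstructed by Lemma
\ref{le:end}. Every branch contains an end, so $X$ is not a splice quotient.
The least Gorenstein cycle with an obstructed branch has at least two of them,
and each must contain $\ell_1$ or $\ell_2$. So this cycle contains $a$ but not
the $\ell_i$, and it equals $C$. For the same reason, no branch of a Gorenstein
cycle $\ge C$ is obstructed except $\ell_1$ and $\ell_2$. As in Section
\ref{sec:proof} we obtain sections $u,v$ with cycles
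$E_{\ell_1}^*,E_{\ell_2}^*$ and twists $p,-p$, and functions
$$w=uv,\qquad z=U_{a,0},\qquad x=uU_{a,-p},\qquad y=vU_{a,p}.$$

The \emph{initial form} $\bar f$ of a section $f$ is its restriction to $E_a$,
as a section of $\O(-(f))|_{E_a}$. Its degree is the class of $(f)$ in
$G=L'/\{l\in L:l_a=0\}$. Initial forms lie in the $G$-graded ring of rational
sections of natural bundles on $E_a$, and those of functions span $\gr R$. The
ratio $\bar u^2/\bar v^2$ is a coordinate on $E_a$. We scale it so that
$T=\bar u^2-\bar v^2$ vanishes at the point $P_0$ where $E_a$ meets the curves
of $\Gamma_0$. Put $r=\bar u-\bar v$ and $s=\bar u+\bar v$. A $G$-homogeneous
polynomial $F(\bar u,\bar v)$ is an eigenvector for the sign changes of
$\bar u$ and $\bar v$. It follows that
\begin{equation}\label{eq:A}
F\in A\quad\Longleftrightarrow\quad
(\partial_{\bar u}-\partial_{\bar v})F(1,1)=0 .
\end{equation}

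If $\eta$ has no arrows at $a,\ell_1,\ell_2$, let $m(\eta)$ be a nowhere zero
section of $\O(-\eta)|_{E_a}$. As $\C^*$ is divisible, we can choose these
multiplicatively, and so that for cycles with all arrows in one component of
$\Gamma-\{a\}$ they depend only on the degree. Let $\mathcal B$ be the set of
$\sim$-classes of small cycles that miss $\ell_1$ and $\ell_2$.

\begin{lemma}\label{le:initial}
The initial form of a function $f$ is $m(\beta)F(\bar u,\bar v)$, where $F$ is
a polynomial and $\beta\in\mathcal B$ is determined by the degree. If $T$
divides $F$, then so does $T^2$. Each $m(\beta)$ lies in $\gr R$.
\end{lemma}
\begin{proof}
Let $\Gamma'$ be a component of $\Gamma-\{a\}$ other than $\ell_1,\ell_2$, and
let $\eta$ consist of the arrows of $f$ in $\Gamma'$. We can write
$\eta=\beta'+kE_a^*+l$, where $\beta'$ is small with arrows in $\Gamma'$ and
$l\in L$ is supported on $\Gamma'$. For a branch of $C$ this follows by passing
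to $\low\eta$, and for $\Gamma_0$ it follows from Lemma \ref{le:det}. The class
of $\beta'$ is determined by the image of $(f)$ in the discriminant group of
$\Gamma'$. By Lemma \ref{le:small}, $k\ge0$, with equality only if $\eta$ is
small. Up to a constant, $m(\eta)$ is $m(\beta')$ times the $k$-th power of the
linear form in $\bar u^2,\bar v^2$ that vanishes where $E_a$ meets $\Gamma'$.
The arrows at $\ell_1,\ell_2$ contribute powers of $\bar u,\bar v$, and the
zeros of $f$ on $E_a$ contribute linear forms in $\bar u^2,\bar v^2$. This
proves the first claim.

Now take $\Gamma'=\Gamma_0$. If the divisor of $f$ passes through $P_0$, then
$\eta$ has an arrow on $B$. So $k\ge1$, and $T^2$ divides $F$. If not, $T$
divides $F$ exactly $k$ times. In this case the part of the divisor that meets
the curves of $\Gamma_0$ defines a section with cycle $\eta$. It is admissible,
because the complementary factor of $f$ has no arrows on $B^-$. If $k=1$, Lemma
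\ref{le:key}(2) would give $\eta$ an arrow in a branch with foot $a$, which it
does not have.

Finally, given $\beta$, let $C'\ge C$ be the largest Gorenstein cycle on whose
support $\beta$ has no arrows. Then $\O(-\beta)|_{C'}$ is trivial. By Lemma
\ref{le:lift} a trivialization lifts to a function, whose initial form is a
multiple of $m(\beta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:explicit}]
Let $F$ be one of $\bar z,\bar x,\bar y$. It is a polynomial in
$\bar u,\bar v$ of degree $d\le3$, so it is not divisible by $T^2$. By Lemma
\ref{le:initial}, $F(1,1)\ne0$. The element $F^4-F(1,1)^4\bar w^{2d}$ of
$\gr R$ is $G$-homogeneous and divisible by $T$, hence by $T^2$. So $F$
satisfies \eqref{eq:A}. Up to constants this gives
$$\bar w=\bar u\bar v,\qquad\bar z=\bar u^2+\bar v^2,\qquad
\bar x=\bar u^3+3\bar u\bar v^2,\qquad\bar y=\bar v^3+3\bar u^2\bar v .$$
These span the same space as $r^2,s^2,r^3,s^3$. Hence $\gr R$ contains
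$\bigoplus_{\mathcal B}m(\beta)A$.

Conversely, let $m(\beta)F$ be the initial form of a function. If $F(1,1)=0$,
then $T^2$ divides $F$, so $F\in A$. Otherwise choose a monomial $F'$ in
$\bar w,\bar z,\bar x,\bar y$ of the same $G$-degree as $\bar zF$, scaled to
have the same value at $(1,1)$. Then $\bar zF-F'$ is divisible by $T$, hence by
$T^2$, and \eqref{eq:A} gives $F\in A$. Thus
$$\gr R=\bigoplus_{\beta\in\mathcal B}m(\beta)A .$$

If $\beta+\beta'$ is not small, then $m(\beta)m(\beta')=m(\beta'')F$ with $F$ of
positive degree. So the fiber over the origin is $\bigotimes\Lambda_k$. The ring
$A$ is a complete intersection, and by Lemma \ref{le:Lambda} so is the fiber.
Since $\gr R$ is flat over $A$, it is a complete intersection. Lifting its
generators and relations shows that $R$ is one too. If there are no other
branches, then $\gr R=A$, and we obtain the two equations in $\C^4$ displayed in
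the Introduction.
\end{proof}

\end{document}
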